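\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of the Convergence of Empirical Spacings]{A Short Proof of
the Convergence of Empirical Spacings in Invariant Random Matrix Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nearest neighbour eigenvalue spacings in the bulk of orthogonal,
unitary and symplectic invariant ensembles. Schubert proved that, if the
correlation kernels converge uniformly, then the empirical spacing distribution
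approaches a universal law in expected Kolmogorov distance. We give a short and
elementary proof of this theorem under the same hypothesis. The symplectic kernel
does not decay at infinity, which was the main difficulty. We show that its
non-decaying part is a block of rank one that leaves the relevant determinant
unchanged. All three symmetry classes can then be treated together by dominated
convergence.
\end{abstract}

\subjclass[2020]{15B52, 60B20}
\keywords{random matrices, invariant ensembles, nearest neighbour spacings,
Pfaffian point processes, universality}

\maketitle

\section{Introduction}

Spacings of adjacent eigenvalues have been central to Random Matrix Theory since
Wigner used random matrices to describe the energy levels of heavy nuclei (see
\cite{Mehta} for the history). Among the standard models are the
\textit{orthogonal} ($\beta=1$), \textit{unitary} ($\beta=2$) and
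\textit{symplectic} ($\beta=4$) \textit{invariant ensembles}. Their correlation
functions are determinants or Pfaffians of a kernel. For large classes of these
ensembles the rescaled kernel converges, in the bulk of the spectrum, to a limit
that depends on $\beta$ alone \cite{DKMVZ,DG}. This is an instance of
\textit{universality}.

The present paper concerns the distribution function $F_N$ of the spacings that a
single $N\times N$ matrix has in a spectral window containing a growing number of
eigenvalues. Assuming that the kernels converge uniformly on the window, Schubert
\cite[Theorem~3.4]{Schubert} proved that
\begin{equation}\label{intro}
\lim_{N\to\infty}\E\Big(\sup_{s\geq0}|F_N(s)-F_\beta(s)|\Big)=0,
\qquad \beta=1,2,4,
\end{equation}
where $F_\beta$ is a universal distribution function. Our purpose is to give a
short proof of this theorem.

The first result of this type is due to Katz and Sarnak \cite{KS}, for the
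classical compact groups. Soshnikov \cite{Sosh98} obtained Gaussian fluctuations
for the circular ensembles with $\beta=1,2$. For invariant ensembles, the
convergence of $\E F_N(s)$ was shown in \cite{DKMVZ} for $\beta=2$ and in
\cite{KrS} for $\beta=1,4$. For $\beta=2$, Schubert and Venker \cite{SV} later
treated macroscopic windows and obtained rates of convergence.

The proof of \eqref{intro} in \cite{Schubert} is hardest for $\beta=4$, where one
entry of the limiting kernel tends to $\pm1/4$ at infinity. To bound the
variances that occur, the Pfaffians are expanded into cycles and the constants
$\pm1/4$ are split off. The resulting terms are then either estimated or shown to
cancel after integration. The proof also uses asymptotics of a Painlev\'e
transcendent for the tail of $F_\beta$, and it balances two truncation parameters
against the error terms.

We need none of these steps, for the following reasons.
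\begin{enumerate}
\item[(a)] It suffices to know that the correlation function of two groups of
points factorises \textit{in the limit} as the groups move apart. No rate, and
hence no integrability of the kernel, is required.
\item[(b)] For $\beta=4$ the matrix block that couples the two groups tends to a
matrix of rank one. By skew-symmetry, such a block does not affect the
determinant (Lemma~\ref{rankone}).
\item[(c)] The spacings in a window add up to at most its length. This is the
only tail estimate needed.
\end{enumerate}

Several ingredients come from earlier work. As in \cite{Schubert}, we take from
\cite{KS} the inclusion-exclusion formula for spacings, the division of a second
moment into disjoint and overlapping tuples, and the use of quantiles to handle
the supremum, which is the classical argument of P\'olya. The bound in
Lemma~\ref{corr}(i) appears in \cite[Lemma~3.6]{Schubert}, and
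Lemma~\ref{rankone} may be seen as a pointwise form of the cancellation in
\cite[Lemma~5.11]{Schubert}. Asymptotic factorisation is itself a known
phenomenon. It underlies the mixing of translation invariant determinantal
processes \cite{Sosh00}. For the $\mathrm{Sine}_\beta$ process with arbitrary
$\beta>0$, Dumaz and Malvy \cite{DM} proved an averaged and quantitative version
by an analysis of the Brownian carousel, and Assiotis and Suzuki \cite{AS}
deduced mixing from it. We do not rely on any of these results. Beyond the
classical formulae \eqref{detpf}, which belong to the setting of the theorem, we
use only Hadamard's inequality, Schur's determinant formula and dominated
convergence.

Section~\ref{sec:setting} fixes the setting. In Section~\ref{sec:corr} we state
the Main Theorem and prove the factorisation of the correlation functions.
Section~\ref{sec:clusters} derives from it a law of large numbers for clusters of
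eigenvalues, and Section~\ref{sec:completing} completes the proof.

\section{Invariant Ensembles and the Spacing Distribution}\label{sec:setting}

The setting is that of \cite{Schubert}. Fix $\beta\in\{1,2,4\}$. The eigenvalues
$\widetilde\lambda_1<\dots<\widetilde\lambda_N$ of an invariant ensemble with
potential $V$ have a joint density proportional to
\[
\prod_{i<j}|\widetilde\lambda_j-\widetilde\lambda_i|^\beta
\prod_{i=1}^N w_N(\widetilde\lambda_i),
\]
where $w_N=e^{-NV}$ for $\beta=1,2$ and $w_N=e^{-2NV}$ for $\beta=4$, and $w_N$
has finite moments. We write $\E$ for the corresponding expectation.

Suppose that the limiting spectral density $\psi$ exists. Let $a$ be an interior
point of its support at which $\psi$ is continuous and positive, and let $I_N$ be
intervals centred at $a$ with $|I_N|\to0$ and $N|I_N|\to\infty$. We rescale the
eigenvalues and the window by
\[
\lambda_i\coloneqq N\psi(a)(\widetilde\lambda_i-a),\qquad
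A_N\coloneqq N\psi(a)(I_N-a).
\]
Thus $A_N$ is an interval centred at $0$ whose length $L_N\coloneqq|A_N|$ tends
to infinity. Let $X_N\coloneqq\{\lambda_1,\dots,\lambda_N\}\cap A_N$.

\begin{definition}
The empirical spacing measure and its distribution function are
\[
\sigma_N\coloneqq\frac1{L_N}\sum_{i:\ \lambda_i,\lambda_{i+1}\in A_N}
\delta_{\lambda_{i+1}-\lambda_i},\qquad
F_N(s)\coloneqq\int_0^s d\sigma_N,\quad 0\leq s\leq\infty .
\]
\end{definition}

\section{Correlation Functions and the Main Theorem}\label{sec:corr}

Let $B_{N,k}\geq0$ be the $k$-point correlation function of $X_N$, so that for
measurable $f\geq0$
\begin{equation}\label{defB}
\E\sum_{\substack{x_1,\dots,x_k\in X_N\\ \text{distinct}}}f(x_1,\dots,x_k)
=\int_{\R^k}f(t)B_{N,k}(t)\,dt .
\end{equation}
It vanishes outside $A_N^k$, and it vanishes identically if $k>N$.

For a scalar or matrix kernel $K$ and $t\in\R^k$ we write
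$K[t]\coloneqq(K(t_i,t_j))_{1\leq i,j\leq k}$. Let $J$ denote the block diagonal
matrix, of the appropriate size, with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $k\leq N$ and
$t\in A_N^k$ one has the classical formulae (see \cite{TW,DG})
\begin{equation}\label{detpf}
B_{N,k}(t)=\det K_{N,2}[t]\quad(\beta=2),\qquad
B_{N,k}(t)=\Pf\big(K_{N,\beta}[t]J\big)\quad(\beta=1,4).
\end{equation}
Here $K_{N,\beta}(x,y)$ is the rescaled correlation kernel, called
$\hat K_{N,\beta}(\tilde x,\tilde y)$ in \cite{Schubert}. Its values are
$p\times p$ matrices, with $p=1$ for $\beta=2$ and $p=2$ for $\beta=1,4$. Since
$\Pf^2=\det$, $\det J=1$ and $B_{N,k}\geq0$, in all three cases
\begin{equation}\label{detB}
B_{N,k}(t)=|\det K_{N,\beta}[t]|^{1/p}.
\end{equation}

With $S(r)\coloneqq\sin(\pi r)/(\pi r)$ and $r=x-y$, the limiting kernels are
$K_2(x,y)\coloneqq S(r)$ and
\begin{align*}
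K_1(x,y)&\coloneqq
\begin{pmatrix}S(r)&S'(r)\\ \int_0^rS(q)\,dq-\frac12\sgn r&S(r)\end{pmatrix},
&
K_4(x,y)&\coloneqq
\begin{pmatrix}S(2r)&2S'(2r)\\ \int_0^rS(2q)\,dq&S(2r)\end{pmatrix}.
\end{align*}
We put $W_k(t)\coloneqq|\det K_\beta[t]|^{1/p}$ and note that $W_1=1$. The
hypothesis of the theorem is \cite[Assumption~3.3]{Schubert}, which we need only
for the value of $\beta$ under consideration.

\begin{assumption}\label{ass}
Each entry of $K_{N,\beta}(x,y)-K_\beta(x,y)$ tends to zero as $N\to\infty$,
uniformly in $x,y\in A_N$.
\end{assumption}

\begin{theorem}[Main Theorem]\label{main}
For each $\beta\in\{1,2,4\}$ there is a probability measure $\mu_\beta$,
depending on $\beta$ only, such that Assumption~\ref{ass} implies
\[
\lim_{N\to\infty}\E\Big(\sup_{s\geq0}
\Big|\int_0^sd\sigma_N-\int_0^sd\mu_\beta\Big|\Big)=0 .
\]
\end{theorem}

The distribution function of $\mu_\beta$ is the series \eqref{defF} below, as in
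\cite[Theorem~4.2]{Schubert}. For ensembles that satisfy the assumption we refer
to \cite[Remark~3.5]{Schubert}. From now on Assumption~\ref{ass} is in force.

We need three properties of the limiting kernels. First, they are bounded and
depend only on $x-y$. Second, $K_4[t]J$ is skew-symmetric, because the diagonal
entries of $K_4$ are equal and even in $r$, while the other two are odd. Third,
since $S$ and $S'$ vanish at infinity and $\int_0^\infty S=\frac12$, we have
\begin{equation}\label{infty}
K_1(x,y)\to0,\quad K_2(x,y)\to0,\quad
K_4(x,y)\to\pm\begin{pmatrix}0&0\\1/4&0\end{pmatrix}
\qquad\text{as }x-y\to\pm\infty .
\end{equation}
The following lemma deals with the non-zero limit of $K_4$.

\begin{lemma}\label{rankone}
Let $P,Q$ be real skew-symmetric $2k\times2k$ matrices and let $v\in\R^{2k}$.
Then
\[
\det\begin{pmatrix}P&vv^{\mathrm T}\\-vv^{\mathrm T}&Q\end{pmatrix}
=\det P\,\det Q .
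\]
\end{lemma}

\begin{proof}
The matrix $P+\varepsilon J$ is skew-symmetric, and it is invertible for all but
finitely many $\varepsilon$. By continuity we may therefore assume that $P$ is
invertible. By Schur's formula the left hand side equals
$\det P\,\det\big(Q+v(v^{\mathrm T}P^{-1}v)v^{\mathrm T}\big)$, and
$v^{\mathrm T}P^{-1}v=0$ because $P^{-1}$ is skew-symmetric.
\end{proof}

Let $U\coloneqq(-\frac12,\frac12)$. For $x\in\R$ and $z\in\R^k$ we write
$x+z\coloneqq(x+z_1,\dots,x+z_k)$.

\begin{lemma}\label{corr}
\leavevmode
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, after discarding finitely many $N$,
we have $B_{N,k}\leq C^kk^{k/2}$ and $W_k\leq C^kk^{k/2}$ for all $N$ and $k$.
\item[(ii)] For fixed $z,z'\in\R^k$ and distinct $u,u'\in U$ we have, as
$N\to\infty$,
\[
B_{N,k}(L_Nu+z)\to W_k(z),\qquad
B_{N,2k}(L_Nu+z,\,L_Nu'+z')\to W_k(z)W_k(z').
\]
\end{enumerate}
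\end{lemma}

\begin{proof}
(i) By Assumption~\ref{ass} there is a constant $c$ that bounds the entries of
$K_\beta$ and, for large $N$, those of $K_{N,\beta}$ on $A_N^2$. Hadamard's
inequality bounds the determinant of an $n\times n$ matrix with such entries by
$c^nn^{n/2}$ in absolute value. Take $n=pk$ and use \eqref{detB}.

(ii) For large $N$ all the arguments lie in $A_N$. Assumption~\ref{ass} and the
translation invariance of $K_\beta$ give $K_{N,\beta}[L_Nu+z]\to K_\beta[z]$, and
the first limit follows from \eqref{detB}. For the second limit we may assume
$u>u'$, as $B_{N,2k}$ is symmetric. Then $L_N(u-u')\to\infty$, so
Assumption~\ref{ass} and \eqref{infty} give
\[
K_{N,\beta}[(L_Nu+z,\,L_Nu'+z')]\to
M\coloneqq\begin{pmatrix}K_\beta[z]&R\\-R&K_\beta[z']\end{pmatrix}.
\]
By \eqref{detB} it remains to see that
$\det M=\det K_\beta[z]\,\det K_\beta[z']$. For $\beta=1,2$ this holds because
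$R=0$. For $\beta=4$ every $2\times2$ block of $R$ equals
$\left(\begin{smallmatrix}0&0\\1/4&0\end{smallmatrix}\right)$, and hence
\[
RJ=vv^{\mathrm T},\qquad v\coloneqq\tfrac12(0,1,0,1,\dots,0,1)^{\mathrm T}.
\]
Now apply Lemma~\ref{rankone} to $MJ$, with $P=K_4[z]J$ and $Q=K_4[z']J$.
\end{proof}

\section{The Cluster Counts and their Limits}\label{sec:clusters}

Following \cite{KS}, we first study counts that do not refer to adjacency.

\begin{definition}
Let $k\geq1$ and $0\leq s<\infty$. A \textit{$(k,s)$-cluster} is a $k$-element
subset of $X_N$ of diameter at most $s$. We denote by $\gamma_N(k,s)$ the number
of $(k,s)$-clusters divided by $L_N$.
\end{definition}

The possible shapes of a cluster form the simplex
\[
\Delta=\Delta_k(s)\coloneqq\{z\in\R^k:\ 0=z_1<z_2<\dots<z_k\leq s\}.
\]
We equip it with the measure $dz=dz_2\cdots dz_k$, of total mass
$s^{k-1}/(k-1)!$. For $k=1$ it is a single point of mass one. With $C$ from
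Lemma~\ref{corr}, set
\[
c_k(s)\coloneqq\int_{\Delta_k(s)}W_k(z)\,dz,\qquad
b_k(s)\coloneqq C^kk^{k/2}\frac{s^{k-1}}{(k-1)!}.
\]
Then $c_1(s)=1$ and $0\leq c_k(s)\leq b_k(s)$. Moreover $\sum_kb_k(s)<\infty$,
since $k!\geq(k/e)^k$.

\begin{theorem}\label{lln}
For all $k\geq1$ and $0\leq s<\infty$ we have $\E\gamma_N(k,s)\leq b_k(s)$ and
\[
\lim_{N\to\infty}\E\big(\gamma_N(k,s)-c_k(s)\big)^2=0 .
\]
\end{theorem}

\begin{proof}
List the points of a cluster in increasing order and write them as $L_Nu+z$ with
$u\in U$ and $z\in\Delta$. This change of variables has Jacobian $L_N$, so
\eqref{defB} gives
\[
\E\gamma_N(k,s)=\int_U\int_\Delta B_{N,k}(L_Nu+z)\,dz\,du .
\]
By Lemma~\ref{corr} this is at most $b_k(s)$, and it tends to $c_k(s)$ by
dominated convergence.

It remains to show that $\E\gamma_N(k,s)^2\to c_k(s)^2$. The number
$L_N^2\gamma_N(k,s)^2$ counts ordered pairs of $(k,s)$-clusters. By \eqref{defB}
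and the same change of variables, the disjoint pairs contribute
\[
\int_{U^2}\int_{\Delta^2}B_{N,2k}(L_Nu+z,\,L_Nu'+z')\,dz\,dz'\,du\,du'
\]
to $\E\gamma_N(k,s)^2$. The diagonal $u=u'$ is a null set, so this tends to
$c_k(s)^2$, again by Lemma~\ref{corr} and dominated convergence.

If two $(k,s)$-clusters intersect, their union is an $(l,2s)$-cluster with
$k\leq l<2k$. A set of $l$ points has $4^l$ ordered pairs of subsets. Hence the
intersecting pairs contribute at most
\[
\frac1{L_N}\sum_{l=k}^{2k-1}4^l\,\E\gamma_N(l,2s)
\leq\frac1{L_N}\sum_{l=k}^{2k-1}4^l\,b_l(2s)\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Completing the Proof of the Main Theorem}\label{sec:completing}

Define
\begin{equation}\label{defF}
F_\beta(s)\coloneqq\sum_{k\geq2}(-1)^kc_k(s)\quad(0\leq s<\infty),\qquad
F_\beta(\infty)\coloneqq1 .
\end{equation}
This function depends on $\beta$ only. Each $c_k$ is continuous because $W_k$ is
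bounded, and the series converges locally uniformly because $c_k\leq b_k$. Hence
$F_\beta$ is continuous on $[0,\infty)$, and $F_\beta(0)=0$.

\begin{lemma}\label{pointwise}
For every $s\in[0,\infty]$ we have $\E|F_N(s)-F_\beta(s)|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $s<\infty$. Consider points $x<y$ of $X_N$ with $y-x\leq s$, and suppose that
$m$ eigenvalues lie strictly between them. For $k\geq2$, the points $x$ and $y$
are the endpoints of exactly $\binom m{k-2}$ of the $(k,s)$-clusters. The sum
$\sum_{k\geq2}(-1)^k\binom m{k-2}$ equals $1$ if $m=0$ and $0$ otherwise. Summing
over all such pairs $x<y$ gives
\[
F_N(s)=\sum_{k\geq2}(-1)^k\gamma_N(k,s),
\]
and therefore
\[
\E|F_N(s)-F_\beta(s)|\leq\sum_{k\geq2}\E|\gamma_N(k,s)-c_k(s)| .
\]
By Theorem~\ref{lln} the $k$-th term tends to zero and is at most $2b_k(s)$. So
the sum tends to zero by dominated convergence.

The total mass $F_N(\infty)$ differs from $\#X_N/L_N=\gamma_N(1,1)$ by at most
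$1/L_N$. The case $s=\infty$ thus follows from Theorem~\ref{lln} with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{pointwise}, $F_\beta$ is the pointwise limit of $\E F_N$, so it is
non-decreasing. The spacings in $A_N$ add up to at most $L_N$, so for $s>0$ at
most $L_N/s$ of them exceed $s$. In other words,
\[
0\leq F_N(\infty)-F_N(s)\leq\frac1s .
\]
Taking expectations and letting $N\to\infty$ gives $0\leq1-F_\beta(s)\leq1/s$.
Hence $F_\beta$ is the continuous distribution function of a probability measure
$\mu_\beta$ on $[0,\infty)$.

Fix $m\geq1$ and choose $0=s_0<s_1<\dots<s_m=\infty$ with $F_\beta(s_j)=j/m$. For
$s_j\leq s\leq s_{j+1}$, monotonicity gives
\[
F_N(s_j)-F_\beta(s_j)-\frac1m\leq F_N(s)-F_\beta(s)
\leq F_N(s_{j+1})-F_\beta(s_{j+1})+\frac1m .
\]
Consequently
\[
\E\Big(\sup_{s\geq0}|F_N(s)-F_\beta(s)|\Big)
\leq\frac1m+\sum_{j=0}^m\E|F_N(s_j)-F_\beta(s_j)| .
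\]
By Lemma~\ref{pointwise} the sum tends to zero as $N\to\infty$. Since $m$ is
arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The ensemble enters Sections~\ref{sec:clusters} and~\ref{sec:completing} only
through Lemma~\ref{corr}. The Main Theorem therefore holds for every sequence of
finite simple point processes on $A_N$ whose correlation functions satisfy the
two conclusions of that lemma. The argument is qualitative. It does not recover
the explicit variance bound \cite[Theorem~5.1]{Schubert} or the Gaussian tail
bound \cite[Lemma~4.6]{Schubert}, which serve there as steps towards the Main
Theorem and are not part of its statement.
\end{remark}

\end{document}
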